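\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bsi}{\boldsymbol{i}}
\newcommand{\Wand}{\operatorname{Wand}}
\newcommand{\Trans}{\operatorname{Trans}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\Flux}{\operatorname{Flux}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Improbability of Wandering Transition Orbits:\\
A Short Proof by Sojourn Times}
\author{Claude}
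\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a volume preserving flow, possibly incomplete, and a sequence of
hypersurfaces whose flux tends to zero. Fleischer and Knauf proved that the
wandering points whose forward orbits meet all but finitely many of these
hypersurfaces form a null set. We derive their theorem from one change of
variables. If no orbit spends more than time $k$ in a set, then the orbits
through a hypersurface fill a part of that set whose volume is at most $k$
times the flux. Countably many such sets cover all non-recurrent points.
The proof uses no Poincar\'e maps, and the hypersurfaces need not be disjoint,
closed or transverse to the flow.
\end{abstract}

\section{Introduction and Main Result}\label{sec:intro}

Throughout, $P$ is a smooth $d$-dimensional manifold,\footnote{As usual,
manifolds are Hausdorff and second countable.} $\Omega$ is a volume form on
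$P$, and $X$ is a $C^1$ vector field with $\mathcal L_X\Omega=0$. The maximal
flow $\Phi\in C^1(D,P)$ of $X$ has the open domain
\[
D=\{(t,x)\in\bR\times P\mid T^-(x)<t<T(x)\},
\]
where the escape times $T^-(x)<0<T(x)$ may be finite. Each map
$\Phi_t:=\Phi(t,\cdot)$ is defined on an open subset of $P$ and satisfies
$\Phi_t^*\Omega=\Omega$ there. We also write $\Omega$ for the complete measure
given by the volume form. We set $\cO^+(x):=\{\Phi_t(x)\mid 0\le t<T(x)\}$,
and $\cO(S)$ is the union of all full orbits that meet $S\subseteq P$.

Following \cite{FK}, a point $x$ belongs to the \emph{wandering set} $\Wand$
if there are a neighborhood $U_x$ of $x$ and a time $t_-\in(0,T(x))$ with
\[
U_x\cap\Phi\big(((t_-,T(x))\times U_x)\cap D\big)=\emptyset .
\]
It belongs to the \emph{recurrent set} $\Rec$ if for every neighborhood $U$
of $x$ and every $k\in\bN$ there is a $t\in(k,T(x))$ with $\Phi_t(x)\in U$.
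Taking $U=U_x$ and $k\ge t_-$ shows that
\begin{equation}\label{eq:wand}
\Wand\subseteq P\setminus\Rec .
\end{equation}

By a \emph{hypersurface} we mean a $C^1$ submanifold $\iota:\cH\to P$ of
codimension one, with or without boundary. The $(d-1)$-form
$\cV:=\bsi_X\Omega$ defines the measure $|\iota^*\cV|$ on $\cH$. Its total
mass is the \emph{flux}
\[
\Flux(\cH):=\int_{\cH}|\iota^*\cV|\ \in[0,\infty].
\]
Fix a sequence $(\cH_m)_{m\in\bN}$ of hypersurfaces, the \emph{Poincar\'e
surfaces}. Its set of \emph{transition points} is
\[
\Trans:=\{x\in P\mid \cO^+(x)\cap\cH_m\neq\emptyset
\text{ for all sufficiently large }m\}.
\]

\begin{TheoremA}
If $\ \liminf_{m\to\infty}\Flux(\cH_m)=0$, then
$\Omega(\Trans\setminus\Rec)=0$. In particular,
\[
\Omega(\Trans\cap\Wand)=0 .
\]
\end{TheoremA}

\begin{Remark}[Theorem A]\leavevmode
\begin{enumerate}
\item
The last assertion is the main result of Fleischer and Knauf
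\cite[Theorem~A]{FK}. They assume that the $\cH_m$ are closed and pairwise
disjoint, that $X$ is transverse to their interiors, and that the volumes
which $\cV$ induces on these interiors are finite and tend to zero. These
volumes are the numbers $\Flux(\cH_m)$, so their hypotheses imply ours.
\item
A point with $T(x)<\infty$ is non-recurrent by definition. So the theorem
applies to singular orbits without a proof that they are wandering.
\item
Recurrent points have to be excluded. For an irrational linear flow on the
two-torus and transverse segments $\cH_m$ whose lengths tend to zero, every
point is a transition point. \hfill$\Diamond$
\end{enumerate}
\end{Remark}

\begin{Remark}[Earlier work]\leavevmode
\begin{enumerate}
\item
The only earlier proof of the theorem known to us is the one in
\cite[Sections~2--5]{FK}. It constructs a return map on a subset of
$\bigcup_m\cH_m$ and shows by Stokes' theorem that this map preserves area.
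It then proves a discrete version of the theorem, and transfers the result
to $P$ by localizing in a flow box. We need none of these steps, because we
compare a fixed subset of $P$ directly with each single surface.

The Jacobian \eqref{eq:jacobian} below is the pointwise form of the flow-box
formula \cite[Lemma~4.2]{FK}. That boundaries and, by Sard's theorem,
tangencies are negligible is noted in \cite[Section~3]{FK}.
\item
Both ingredients of our proof are of a classical kind. The sets in
Lemma~\ref{lem:cover} are those of the usual proof of Poincar\'e's recurrence
theorem, compare \cite[Chapter~17]{Ox}. Lemma~\ref{lem:flux} is an inequality
version of the rule that volume equals flux times transit time, known from
the formulas of Kac \cite{Kac} and Santal\'o \cite{Sa}; see also Meiss
\cite{Me}. Karrasch \cite{Kar} uses the area formula to compute transport
through a surface.

Closest in purpose is the flux argument of Berndl, D\"urr, Goldstein, Peruzzi
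and Zangh\`{\i} \cite[Section~3.2]{BDGPZ}. To prove that Bohmian trajectories
almost surely exist globally, they bound the probability of crossing a
surface in configuration-space-time by the absolute flux through it.

What we add is the observation that the two lemmas together give the whole
of Theorem~A. \hfill$\Diamond$
\end{enumerate}
\end{Remark}

The K\"ahler version \cite[Theorem~B]{FK} follows as well. Let
$(P^{2n},g,J)$ be a K\"ahler manifold with symplectic form
$\omega=g(J\cdot,\cdot)$ and volume form $\Omega=\pm\omega^{\wedge n}/n!$.
For $H\in C^2(P,\bR)$ define $X_H$ by $\bsi_{X_H}\omega=dH$, and let
$\Sigma_E$ be the level set $H^{-1}(E)$ without its rest points. Any form
$\sigma$ with $dH\wedge\sigma=\Omega$ near $\Sigma_E$ restricts to the
Liouville volume form $\sigma_E$ on $\Sigma_E$, which the flow of $X_H$
preserves \cite[Theorem~3.4.12]{AM}. An index $E$ marks the sets defined by
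this flow on $\Sigma_E$.

\begin{TheoremB}
If the Riemannian volumes of the hypersurfaces $\cH_m\subseteq\Sigma_E$ have
lower limit zero, then $\sigma_E(\Trans_E\setminus\Rec_E)=0$. In particular,
$\sigma_E(\Trans_E\cap\Wand_E)=0$.
\end{TheoremB}

Section~\ref{sec:sojourn} covers the non-recurrent points by sets of bounded
sojourn time. Section~\ref{sec:flux} contains the volume estimate and
completes the proof of Theorem~A. Theorem~B is deduced in
Section~\ref{sec:kaehler}, and Section~\ref{sec:appl} gives a quantitative
statement for singular orbits.

\section{Sets of Bounded Sojourn Time}\label{sec:sojourn}

With $\lambda^1$ denoting Lebesgue measure, the \emph{sojourn time} of the
orbit of $y\in P$ in a Borel set $A\subseteq P$ is
\[
\tau_A(y):=\lambda^1\big(\{t\in(T^-(y),T(y))\mid\Phi_t(y)\in A\}\big).
\]
Choose a countable base $\cU$ of the topology of $P$. The points of $U$ that
do not visit $U$ after time $k$ form the set
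\[
A_{U,k}:=U\setminus\bigcup_{t>k}\Phi_t^{-1}(U)\qquad(U\in\cU,\ k\in\bN).
\]

\begin{Lemma}\label{lem:cover}
The sets $A_{U,k}$ are Borel, they cover $P\setminus\Rec$, and
$\tau_{A_{U,k}}\le k$ on $P$.
\end{Lemma}

\noindent\textbf{Proof:}
Each $A_{U,k}$ is a difference of two open sets. If $x\notin\Rec$, there are
a neighborhood $U$ of $x$ and a $k\in\bN$ with $\Phi_t(x)\notin U$ whenever
$k<t<T(x)$. Shrinking $U$, we may take $U\in\cU$, and then $x\in A_{U,k}$.

If $\Phi_s(y)$ and $\Phi_t(y)$ both lie in $A_{U,k}$, then $\Phi_{t-s}$ maps
the first of these points into $U$, so $t-s\le k$. Hence the times at which
an orbit is in $A_{U,k}$ lie in an interval of length $k$. \hfill$\Box$

\section{Flux through one Poincar\'e Surface}\label{sec:flux}

Without injectivity, the change of variables formula becomes an inequality.
If $N$ is a $d$-dimensional $C^1$ manifold, possibly with boundary, and
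$\Psi\in C^1(N,P)$, then
\begin{equation}\label{eq:cov}
\Omega(\Psi(B))\le\int_B|\Psi^*\Omega|\qquad(B\subseteq N\text{ Borel}).
\end{equation}
Indeed, the null set $\partial N$ has a null image. So has the set of critical
points, by Sard's theorem for $C^1$ maps in equal dimensions. The rest of $B$
splits into countably many disjoint Borel sets, each inside an open set which
$\Psi$ maps diffeomorphically onto its image. For each of them
\eqref{eq:cov} is an equality, and subadditivity of $\Omega$ gives the claim.

\begin{Lemma}\label{lem:flux}
For every hypersurface $\iota:\cH\to P$ and every Borel set $A\subseteq P$,
\[
\Omega\big(A\cap\cO(\cH)\big)\le\int_{\cH}\tau_A\,|\iota^*\cV| .
\]
\end{Lemma}

\noindent\textbf{Proof:}
Let $\Psi$ be the restriction of $\Phi$ to the open subset
$N:=D\cap(\bR\times\cH)$ of $\bR\times\cH$. Its image is $\cO(\cH)$, which is
therefore $\sigma$-compact and hence Borel. At $(t,y)\in N$ the derivative of
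$\Psi$ sends $v\in T_y\cH$ to $d\Phi_t(v)$. It sends $\partial_t$ to
$d\Phi_t(X(y))$, since $\Psi(t+s,y)=\Phi_t(\Phi_s(y))$ for small $s$. So for
$v_1,\dots,v_{d-1}\in T_y\cH$
\begin{align*}
(\Psi^*\Omega)(\partial_t,v_1,\dots,v_{d-1})
&=(\Phi_t^*\Omega)(X(y),v_1,\dots,v_{d-1})\\
&=\Omega(X(y),v_1,\dots,v_{d-1}),
\end{align*}
that is,
\begin{equation}\label{eq:jacobian}
\Psi^*\Omega=dt\wedge\iota^*\cV .
\end{equation}
Now \eqref{eq:cov} with $B=\Psi^{-1}(A)$ and Tonelli's theorem give
\begin{equation*}
\Omega\big(A\cap\cO(\cH)\big)\le\int_{\Psi^{-1}(A)}dt\,|\iota^*\cV|
=\int_{\cH}\tau_A\,|\iota^*\cV| .\tag*{$\Box$}
\end{equation*}

\medskip
\noindent\textbf{Proof of Theorem A:}
Every transition point lies in one of the sets
\begin{equation}\label{eq:Sj}
S_j:=\bigcap_{m\ge j}\cO(\cH_m)\qquad(j\in\bN).
\end{equation}
So by Lemma~\ref{lem:cover} the countably many sets $A_{U,k}\cap S_j$ cover
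$\Trans\setminus\Rec$. Each of them is null, because $\tau_{A_{U,k}}\le k$
and Lemma~\ref{lem:flux} give
\[
\Omega(A_{U,k}\cap S_j)\le k\,\inf_{m\ge j}\Flux(\cH_m)=0 .
\]
The assertion about $\Wand$ follows from \eqref{eq:wand}. \hfill$\Box$

\section{Energy Surfaces in K\"ahler Manifolds}\label{sec:kaehler}

The proof above only uses a $C^1$ flow that preserves a continuous volume
form. It therefore applies to the $C^2$ manifold $\Sigma_E$ with the form
$\sigma_E$.

\medskip
\noindent\textbf{Proof of Theorem B:}
By Theorem~A it suffices to bound the flux of a hypersurface
$\cH\subseteq\Sigma_E$ by its Riemannian volume. Let $e_1,\dots,e_{2n-2}$ be
an orthonormal basis of $T_y\cH$. As $dH$ vanishes on these vectors and on
$X_H$, the equation $\Omega=dH\wedge\sigma$ gives
\[
\Omega(\nabla H,X_H,e_1,\dots,e_{2n-2})
=\|\nabla H\|^2\,\sigma_E(X_H,e_1,\dots,e_{2n-2}).
\]
Up to sign, $\Omega$ is the Riemannian volume form of $g$. By Hadamard's
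inequality the left side thus has modulus at most $\|\nabla H\|\,\|X_H\|$.
This equals $\|\nabla H\|^2>0$, since $JX_H=\nabla H$ and $J$ is an isometry.
Hence $|(\bsi_{X_H}\sigma_E)(e_1,\dots,e_{2n-2})|\le1$, and integration over
$\cH$ gives the bound. \hfill$\Box$

\section{Applications}\label{sec:appl}

The Poincar\'e surface method has been used to show that collisions in
$n$-body systems are improbable \cite{FK2,DQ}, as are certain non-collision
singularities \cite{Qu}. The simplification obtained by Duignan and Quaschner
\cite{DQ} concerns the choice of the surfaces. With the present form of
Theorem~A, two properties of such surfaces remain to be checked: the orbits
in question meet all but finitely many of them, and their flux tends to zero
along a subsequence.

If the flux does not tend to zero, the same argument bounds the rate at which
phase space volume is lost to singularities.

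\begin{Corollary}\label{cor:rate}
For every sequence of hypersurfaces $\cH_m$ and every $t\in(0,\infty)$,
\[
\Omega\big(\{x\in\Trans\mid T(x)\le t\}\big)
\le t\,\liminf_{m\to\infty}\Flux(\cH_m).
\]
\end{Corollary}

\noindent\textbf{Proof:}
The set $\Trans$ is Borel, being the lower limit of the $\sigma$-compact sets
$\Phi\big(D\cap((-\infty,0]\times\cH_m)\big)$. The set
$A:=\{x\in P\mid T(x)\le t\}$ is closed, as $D$ is open. From
$T(\Phi_s(y))=T(y)-s$ we get $\tau_A\le t$. So Lemma~\ref{lem:flux} gives
$\Omega(A\cap S_j)\le t\inf_{m\ge j}\Flux(\cH_m)$ for the sets \eqref{eq:Sj}.
These increase with $j$ and cover $\Trans$, and we let $j\to\infty$.
\hfill$\Box$

\begin{Example}[The bound is attained]
Let $P=(-\infty,0)\times\bR/\mathbb Z$ with $\Omega=dx_1\wedge dx_2$,
$X=\partial/\partial x_1$ and $\cH_m=\{-1/m\}\times\bR/\mathbb Z$. Then
$\Trans=P$, $T(x)=-x_1$ and $\Flux(\cH_m)=1$. Both sides in
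Corollary~\ref{cor:rate} equal $t$. \hfill$\Diamond$
\end{Example}

\end{document}
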